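\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Ain}{A_{\mathrm{in}}}
\newcommand{\Aout}{A_{\mathrm{out}}}
\DeclareMathOperator{\diam}{diam}

\title[A non-RNP space with separable dual]
{A simple non-RNP space with separable dual in which PCP sets have RNP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Argyros and Deliyanni: there is
a Banach space with separable dual which fails RNP, although each of its
closed convex subsets with PCP has RNP.
\end{abstract}

\maketitle
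\setcounter{section}{1}

Schachermayer \cite{S} proved that a strongly regular set with the
Krein--Milman property (KMP) has the Radon--Nikod\'ym property (RNP). His
theorem covers the sets with the point of continuity property (PCP), and so
it directs attention to non-RNP sets inside which PCP already implies RNP.
Rosenthal asked whether this situation is compatible with a separable dual.
Argyros and Deliyanni \cite{AD2} showed that it is.

\begin{main}
There is a Banach space $E$ such that $E^*$ is separable, $E$ fails RNP, and
a closed convex subset of $E$ has RNP if and only if it has PCP.
\end{main}

They build a tree space from Tsirelson's norm and apply to it the
interpolation method of \cite{DFJP}. They then work in the bidual, combining
lemmas of Bourgain and Rosenthal on slices with a decomposition of the space
of measures and the Erd\H os--Rado lemma. We know of no other proof. The
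closest later work is that of Pavlakos and Petrakis \cite{PP}, who show that
every non-dentable closed convex bounded subset of $C(\omega^{\omega^k})$,
$k<\omega$, contains a closed convex set with PCP and without RNP. They also
report an unpublished example of Odell, which we have not seen, of a set in
$C(\omega^{\omega^\omega})$ for which this is false.

Our purpose is to prove the Theorem with none of these tools. We use a
different space, given by an explicit norm on finitely additive set
functions. The norm tests a function on \emph{symmetric differences} of
dyadic intervals, whereas the tree norm of \cite{AD2} tests it on disjoint
intervals. Test sets can therefore be combined even when they overlap, and
the search for mutually singular measures, which is the hard part of
\cite{AD2}, disappears. It is replaced by a finite induction with a choice
between two sets at each step (Lemma~\ref{sum}). The Theorem follows from
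Propositions~\ref{basic} and~\ref{key}. The only result on RNP that we quote
for it is the classical characterization (R) below.

Some ingredients are borrowed. The non-dentable tree, and the idea of an
admissibility condition on the levels of its nodes, come from \cite{AD2}. Our
families $\cS_k$ are a tree version of the Schreier families of Alspach and
Argyros \cite{AA}. Taking an $\ell^2$-sum of norms is as in \cite{DFJP}, and
the use of partitions to describe weak neighbourhoods of densities is from
\cite{GGMS}.

Part 1.c is not needed for the Theorem. It shows that our space retains the
further properties established in \cite{AD2}: it semi-embeds into a space
with an unconditional basis, and RNP and KMP agree on its subsets. It also
contains a separate proof of the result of \cite{AD2} on spaces with
$X^{**}/X\cong\ell^1(\Gamma)$.

\medskip

We first fix the terminology. Scalars are real. A closed convex bounded set
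$K$ in a Banach space $X$ has \emph{RNP} if each of its nonempty subsets has
open slices of arbitrarily small diameter. It has \emph{PCP} if the same holds
with nonempty relatively weakly open sets in place of slices. It is
\emph{strongly regular} if each of its nonempty convex subsets has convex
combinations of slices of arbitrarily small diameter. Plainly RNP implies the
other two properties. An unbounded closed convex set has one of these
properties when all its closed convex bounded subsets do, so only bounded
sets need be considered.

A \emph{density} on a probability space $(\Omega,P)$ is a function $h\ge0$
with $\int h\,dP=1$. An operator $T\colon L^1(P)\to X$ is
\emph{representable} if $Th=\int hg\,dP$ for some bounded strongly measurable
$g\colon\Omega\to X$. We use the following standard fact
\cite[Chapter 2]{Bo}.
\begin{itemize}
\item[(R)] $K$ has RNP if and only if, for every probability space, every
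bounded linear operator $T\colon L^1(P)\to X$ which maps the densities into
$K$ is representable.
\end{itemize}

Let $\cD$ be the set of dyadic intervals
$[j2^{-n},(j+1)2^{-n})\subset[0,1)$; the integer $n\ge0$ is the \emph{level}
of the interval. Let $\cA_N$ be the algebra generated by the intervals of
level $N$, and let $\cA=\bigcup_N\cA_N$. For finite $A,B\subset\cD$ we write
$A>N$ if all levels occurring in $A$ exceed $N$, and $A<B$ if each level
occurring in $A$ is smaller than each level occurring in $B$. Let $\cS_0$
consist of the subsets of $\cD$ with at most one element, and put
\[
\cS_{k+1}=\{A_1\cup\dots\cup A_n:\ n\ge1,\ A_i\in\cS_k,\ A_i>n,\
A_i<A_j\text{ for }i<j\}.
\]
By induction, a member of $\cS_k$ is finite, has at most one interval of each
level, and has all its subsets in $\cS_k$. Also, the countable set $\cS_k$ is
compact in $\{0,1\}^{\cD}$. This is clear for $k=0$. Given a sequence in
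$\cS_{k+1}$, either the numbers $n$ are unbounded and a subsequence tends to
$\emptyset$, or along a subsequence $n$ is constant and each of the $n$
pieces converges in $\cS_k$. In the latter case the limits again satisfy the
defining conditions.

\subsection*{1.a The space $E$}

For finite $A\subset\cD$, let $[A]\in\cA$ be the symmetric difference of the
members of $A$, that is, the set of points lying in an odd number of them.
Thus $[A\sd B]=[A]\sd[B]$. For a finitely additive $x\colon\cA\to\mathbb R$
we abbreviate $x([A])$ to $x[A]$ and set
\begin{gather*}
\|x\|_k=\sup\{|x[A]|:A\in\cS_k\},\qquad
\|x\|=\Big(\sum_{k=0}^\infty4^{-k}\|x\|_k^2\Big)^{1/2},\\
\|x\|_{k,N}=\sup\{|x[A]|:A\in\cS_k,\ A>N\}.
\end{gather*}
Our space is
\[
E=\{x\text{ finitely additive}:\ \|x\|<\infty\text{ and }
\lim_N\|x\|_{k,N}=0\text{ for every }k\}.
\]

One observation will be used throughout. Let $V\in\cA_N$ and let $A\in\cS_k$
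with $A>N$. Then $A$ splits into the set $\Ain$ of its intervals contained in
$V$ and the set $\Aout$ of those disjoint from $V$. Since $[\Ain]=[A]\cap V$
and $[\Aout]=[A]\setminus V$, we have
\begin{equation}\label{sets}
V\cup[A]=V\sd[\Aout],\qquad V\setminus[A]=V\sd[\Ain],
\end{equation}
and, for every finitely additive $x$,
\begin{equation}\label{tail}
|x(V\sd[A])-x(V)|=|x[\Aout]-x[\Ain]|\le2\|x\|_{k,N}.
\end{equation}

\begin{prop}\label{basic}
$E$ is a Banach space with separable dual, and it fails RNP.
\end{prop}

\begin{proof}
A Cauchy sequence $(x_m)$ converges on each dyadic interval, hence pointwise
on $\cA$, to a finitely additive $x$. The norm is lower semicontinuous for
pointwise convergence, so $\|x-x_m\|\to0$. Since
$\|x\|_{k,N}\le\|x_m\|_{k,N}+2^k\|x-x_m\|$, the limit $x$ is in $E$.

Let $x\in E$, and let $A_{\le N}$ denote the part of $A$ of level at most
$N$. By \eqref{tail}, the function $A\mapsto x[A]$ on $\cS_k$ is the uniform
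limit of the continuous functions $A\mapsto x[A_{\le N}]$. Hence $E$ embeds
isometrically into $(\sum_k\oplus\,C(\cS_k))_2$. As the $\cS_k$ are countable
compact sets, the dual of this sum is the separable space
$(\sum_k\oplus\,\ell^1(\cS_k))_2$. So $E^*$ is separable, and the evaluations
$x\mapsto x(V)$, $V\in\cA$, span a dense subspace of it.

For $I\in\cD$ put $d_I(V)=\lambda(V\cap I)/\lambda(I)$, where $\lambda$ is
Lebesgue measure. Then $\|d_I\|_k\le1$. Also
$\|d_I\|_{k,N}\le2^{-N}/\lambda(I)$, because a member of $\cS_k$ has at most
one interval of each level. Thus $\{d_I:I\in\cD\}$ is a bounded subset of
$E$. If $I',I''$ are the halves of $I$, then $d_I=\frac12(d_{I'}+d_{I''})$,
and evaluation at $I'$ shows that $d_{I'}$ and $d_{I''}$ are at distance at
least $\frac12$ from $d_I$. A slice of $\{d_I:I\in\cD\}$ containing $d_I$
contains one of these two points, so it has diameter at least $\frac12$.
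\end{proof}

\subsection*{1.b The non-RNP subsets of $E$}

For a nonempty bounded set $C\subset E$ put
\[
\tau_k(C)=\inf_N\ \sup_{x\in C}\|x\|_{k,N}.
\]

\begin{lemma}\label{sum}
If $C_1,\dots,C_n$ are nonempty bounded subsets of $E$ and $k\ge0$, then
\[
\diam(C_1+\dots+C_n)\ge2^{-k-2}\sum_{i=1}^n\tau_k(C_i).
\]
\end{lemma}

\begin{proof}
Translating $C_i$ by a vector of $E$ changes neither side, so we assume that
$0\in C_i$ for all $i$. Fix $\varepsilon>0$ and start with $N_0=n$ and
$V_0=\emptyset$.

Suppose that $N_{i-1}$ and $V_{i-1}\in\cA_{N_{i-1}}$ have been chosen. Take
$x_i\in C_i$ and $A\in\cS_k$ with $A>N_{i-1}$ and
$|x_i[A]|\ge\tau_k(C_i)-2\varepsilon$. The values of $x_i$ on the sets
\[
V_{i-1}\cup[A]\qquad\text{and}\qquad V_{i-1}\setminus[A]
\]
differ by exactly $x_i[A]$. So one of these two sets, which we call $V_i$,
satisfies
\[
|x_i(V_i)|\ge\tfrac12\tau_k(C_i)-\varepsilon .
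\]
By \eqref{sets}, $V_i=V_{i-1}\sd[A_i]$ for some $A_i\subset A$. Choose
$N_i>N_{i-1}$, larger than all levels in $A_i$, such that
$\|x_i\|_{k+1,N_i}\le\varepsilon$. Then $V_i\in\cA_{N_i}$, and the induction
continues.

After $n$ steps we have $A_1\cup\dots\cup A_n\in\cS_{k+1}$, and for each $i$
\[
V_n=[A_1\cup\dots\cup A_n]=V_i\sd[A_{i+1}\cup\dots\cup A_n].
\]
The set $A_{i+1}\cup\dots\cup A_n$ is in $\cS_{k+1}$ and its levels exceed
$N_i$. Hence \eqref{tail} gives
\[
|x_i(V_n)|\ge\tfrac12\tau_k(C_i)-3\varepsilon\qquad(i=1,\dots,n).
\]
Let $y$ be the sum of those $x_i$ for which $x_i(V_n)\ge0$, and $z$ the sum
of the others. Both lie in $C_1+\dots+C_n$, since $0\in C_i$. Finally
\[
2^{k+1}\|y-z\|\ge\|y-z\|_{k+1}\ge(y-z)(V_n)=\sum_{i=1}^n|x_i(V_n)|
\ge\frac12\sum_{i=1}^n\tau_k(C_i)-3n\varepsilon,
\]
and $\varepsilon$ was arbitrary.
\end{proof}

We can now complete the proof of the Theorem.

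\begin{prop}\label{key}
Let $K\subset E$ be closed, convex and bounded, and suppose that $K$ fails
RNP. There are a nonempty convex set $L\subset K$ and $c>0$ such that every
convex combination of nonempty relatively weakly open subsets of $L$ has
diameter at least $c$. In particular, $K$ fails PCP and is not strongly
regular.
\end{prop}

\begin{proof}
By (R) there is a non-representable operator $T\colon L^1(P)\to E$ which maps
the densities into $K$. For $V\in\cA$ choose a bounded measurable function
$g_V$ with
\[
(Th)(V)=\int hg_V\,dP\qquad(h\in L^1(P)),
\]
and define $g(\omega)\colon\cA\to\mathbb R$ by $g(\omega)(V)=g_V(\omega)$.
Since $\cA$ is countable, $g(\omega)$ is finitely additive for almost every
$\omega$. If $A_k\in\cS_k$ for $k=0,\dots,r$, and $a_0,\dots,a_r$ are
rationals with $\sum a_k^2\le1$, then the functional
$x\mapsto\sum a_k2^{-k}x[A_k]$ has norm at most $1$ on $E$. Therefore
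$\sum a_k2^{-k}g(\omega)[A_k]\le\|T\|$ almost everywhere. Taking the supremum
over these countably many choices, we get $\|g(\omega)\|\le\|T\|$ almost
everywhere.

Suppose that $g(\omega)\in E$ almost everywhere. The space $E$ is separable
and $\omega\mapsto\|g(\omega)-x\|$ is measurable for each $x\in E$, so $g$ is
strongly measurable. Moreover $\int hg\,dP$ and $Th$ agree on every
$V\in\cA$. Thus $g$ represents $T$, a contradiction. By the definition of
$E$, there are therefore $k\ge0$, $\delta>0$ and a set $\Omega_0$ of positive
measure such that
\begin{equation}\label{bad}
\|g(\omega)\|_{k,N}>\delta\qquad\text{for all $\omega\in\Omega_0$ and all $N$.}
\end{equation}

For $B\subset\Omega_0$ of positive measure, consider the convex subset
\[
C(B)=\{Th:\ h\text{ is a density vanishing off }B\}
\]
of $K$. Given $N$, by \eqref{bad} and the countability of $\cS_k$ there is a
single $A\in\cS_k$ with $A>N$ such that $g_{[A]}$ or $-g_{[A]}$ exceeds
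$\delta$ on a set $B'\subset B$ of positive measure. The vector
$x=T(1_{B'}/P(B'))$ lies in $C(B)$ and satisfies $|x[A]|>\delta$. Hence
\begin{equation}\label{tau}
\tau_k(C(B))\ge\delta .
\end{equation}

Put $L=C(\Omega_0)$. A nonempty relatively weakly open set $W\subset L$
contains a set
\[
\{x\in L:\ |x_j^*(x-Th)|\le\varepsilon\text{ for }j=1,\dots,m\},
\]
where $h$ is a density vanishing off $\Omega_0$, $x_j^*\in E^*$ and
$\varepsilon>0$. Partition $\Omega_0$, up to a null set, into sets
$B_1,\dots,B_n$ of positive measure on each of which every function
$T^*x_j^*\in L^\infty(P)$ oscillates by at most $\varepsilon$. Let
$p_i=\int_{B_i}h\,dP$. If $h_i$ are densities vanishing off $B_i$, then
$\sum p_ih_i$ and $h$ give the same mass to each $B_i$, so their integrals
against $T^*x_j^*$ differ by at most $\varepsilon$. This shows that
\[
W\supset p_1C(B_1)+\dots+p_nC(B_n).
\]
Consequently a convex combination of such sets $W$ also contains a convex
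combination of sets of the form $C(B)$. Since $\tau_k(pC)=p\,\tau_k(C)$ for
$p\ge0$, Lemma~\ref{sum} and \eqref{tau} show that its diameter is at least
$c=2^{-k-2}\delta$.
\end{proof}

\begin{rem}
The closure of $L$ has the same property as $L$, since each of its nonempty
relatively weakly open subsets meets $L$. As in \cite{AD2}, the Theorem
implies that $E$ has no subspace isomorphic to $c_0$, because $c_0$ has a
closed convex bounded subset with PCP and without RNP (see \cite{PP}).
\end{rem}

\subsection*{1.c Further results}

A \emph{semi-embedding} is a one-to-one operator which maps the closed unit
ball onto a closed set. A closed convex set has \emph{KMP} if each of its
nonempty closed convex bounded subsets has an extreme point; RNP implies KMP
\cite{Bo}. Let $P\alpha\ell$ be the set of atomless probability measures on
$[0,1]$, with the variation norm. A \emph{$P\alpha\ell$-representation} of a
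set is a continuous affine bijection from $P\alpha\ell$ onto it. Like
\cite{AD2}, we obtain such representations from a result of \cite{AD1}: in a
space with an unconditional basis, every closed convex bounded non-RNP set
has a closed convex subset with a $P\alpha\ell$-representation.

\begin{prop}
$E$ semi-embeds into a space with an unconditional basis. Every closed convex
non-RNP subset of $E$ has a closed convex bounded subset with a
$P\alpha\ell$-representation. Hence RNP and KMP are equivalent for closed
convex subsets of $E$.
\end{prop}

\begin{proof}
For $z\colon\cD\to\mathbb R$, let $|z|_k$ be the supremum of
$\sum_{I\in A}|z(I)|$ over those $A\in\cS_k$ which consist of disjoint
intervals. Let $Z$ be the closure of the finitely supported functions in the
norm $(\sum_k4^{-k}|z|_k^2)^{1/2}$. The unit vectors form an unconditional
basis of $Z$, which is an analogue of the tree space of \cite{AD2}. Write
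$z_{>N}$ for the part of $z$ on the levels exceeding $N$.

For $x\in E$ let $Jx$ be the restriction of $x$ to $\cD$. Separating positive
and negative terms gives $|Jx|_k\le2\|x\|_k$ and
$|(Jx)_{>N}|_k\le2\|x\|_{k,N}$. By dominated convergence $Jx\in Z$. So
$J\colon E\to Z$ is a one-to-one bounded operator.

\smallskip
\noindent\textbf{Claim.} \emph{If $x$ is finitely additive, $\|x\|<\infty$,
and the restriction $z$ of $x$ to $\cD$ is in $Z$, then $x\in E$.}
\smallskip

Suppose not. After replacing $x$ by $-x$ if necessary, we find $k$ and
$\delta>0$ such that for every $N$ some $A\in\cS_k$ with $A>N$ has
$x[A]>2\delta$. Given $V\in\cA$, take $N$ so large that $V\in\cA_N$ and
$|z_{>N}|_k\le\delta$, and take such an $A$. Let $M$ be the set of maximal
intervals of $\Ain$. They are disjoint, so $|x[M]|\le\delta$ and
$[A]\cap V\subset[M]\subset V$. Therefore $V\sd[A\setminus M]$ is the
disjoint union of $V\setminus[M]$ and $[A]$, and
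\[
x(V\sd[A\setminus M])=x(V)-x[M]+x[A]\ge x(V)+\delta .
\]
Start from $V=\emptyset$ and do this $n$ times, always taking $N$ larger than
$n$ and than the levels already used. We obtain $\|x\|_{k+1}\ge n\delta$ for
every $n$. This contradiction proves the Claim.

Let $K\subset E$ be closed, convex and bounded, let $x_m\in K$, and suppose
that $Jx_m\to z$ in $Z$. Then $(x_m)$ converges pointwise on $\cA$ to a
finitely additive $x$ of finite norm which extends $z$. By the Claim,
$x\in E$. The evaluations span a dense subspace of $E^*$, so $x_m\to x$
weakly and $x\in K$. Thus $J(K)$ is closed. In particular $J$ is a
semi-embedding.

Now let $K$ fail RNP, and take $T$ and $g$ as in the proof of
Proposition~\ref{key}. A function representing $JT$ would agree almost
everywhere with the restriction of $g(\omega)$ to $\cD$. The Claim would then
give $g(\omega)\in E$ almost everywhere, contrary to \eqref{bad}. So $J(K)$
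fails RNP, and some closed convex $F\subset J(K)$ has a
$P\alpha\ell$-representation $\Phi$. Then $\Psi=J^{-1}\Phi$ is an affine
bijection onto the closed convex set $J^{-1}(F)\subset K$. For
$\mu,\nu\in P\alpha\ell$ write $\mu-\nu=t(\mu'-\nu')$ with
$t=\frac12\|\mu-\nu\|$ and $\mu',\nu'\in P\alpha\ell$. This gives
$\|\Psi\mu-\Psi\nu\|\le t\diam K$, so $\Psi$ is continuous. Finally,
$P\alpha\ell$ has no extreme point, so $K$ fails KMP.
\end{proof}

The last theorem of \cite{AD2} is derived there from the bidual argument that
we have avoided. It can instead be deduced from three classical facts.
\begin{itemize}
\item[(i)] If $Y$ contains $\ell^1$, then $Y^*$ contains an isomorphic copy
of the space of measures $M[0,1]$ \cite{P,H}.
\item[(ii)] If $Y$ is separable and does not contain $\ell^1$, then the
cardinality of $Y^{**}$ is at most that of the continuum \cite{OR}.
\item[(iii)] If $Y$ does not contain $\ell^1$, then every $Y^*$-valued
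measure $m$ on a complete probability space with $\|m(B)\|\le P(B)$ for all
$B$ has a Pettis integrable derivative \cite{J}.
\end{itemize}

\begin{thm}[Argyros--Deliyanni]
A separable Banach space $X$ with $X^{**}/X\cong\ell^1(\Gamma)$ has RNP.
\end{thm}

\begin{proof}
The space $M[0,1]$ contains an $\ell^1$-sum of uncountably many copies of
$L^1$, and hence of $\ell^2$. Suppose that it embeds into $X^{**}$. By the
Schur property of $X^{**}/X$, each of these copies of $\ell^2$ has unit
vectors arbitrarily close to $X$. Unit vectors from different copies are
uniformly separated, which contradicts the separability of $X$. So, by (i),
$X^*$ does not contain $\ell^1$. By (i) again, neither does $X$.

By (ii) we may assume that $\Gamma\subset[0,1]$. The moments
$a\mapsto\sum_\gamma a_\gamma\gamma^n$, $n\ge0$, separate the points of
$\ell^1(\Gamma)$. Hence there is a sequence $(\varphi_n)$ in $X^{***}$ whose
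common kernel is $X$.

Let $T\colon L^1(P)\to X$ have norm at most $1$; we may take $P$ complete. By
(iii) with $Y=X^*$, the measure $B\mapsto T1_B$ has a Pettis derivative
$f\colon\Omega\to X^{**}$. Since $\int_B\varphi_n\circ f\,dP=0$ for all $B$
and $n$, we have $f(\omega)\in X$ almost everywhere. As $X$ is separable, $f$
is strongly measurable, and testing on a norming sequence gives
$\|f(\omega)\|\le1$ almost everywhere. So $f$ represents $T$.
\end{proof}

\end{document}
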